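\documentclass[11pt,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times,xspace,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\SM}[1]{\ensuremath{\textit{St-Mat}_{#1}}}
\newcommand{\ST}[1]{\ensuremath{\textit{St-Tre}_{#1}}}
\newcommand{\CT}[1]{\ensuremath{\textit{Cr-Tre}_{#1}}}
\newcommand{\SD}[1]{\ensuremath{\textit{St-}\Delta_{#1}}}
\newcommand{\CD}[1]{\ensuremath{\textit{Cr-}\Delta_{#1}}}

\title{Short Hardness Proofs for the Stabbing Number of\\ Matchings, Trees, and Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A geometric graph has stabbing number at most $k$ if no line meets more than $k$
of its edges. Fekete, L\"ubbecke, and Meijer proved that minimizing this number,
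or the related crossing number, is \NP-hard for perfect matchings, spanning
trees, and triangulations of a planar point set.

We give short proofs of all their hardness theorems. Our reductions start from
one problem: pick an integer from each of several sets without picking two
consecutive integers. They need no variable gadgets and no perturbation, and
their coordinates are explicit and polynomially bounded. A small addition shows
that the stabbing number of triangulations is \NP-hard to minimize as well;
the earlier proof for triangulations covers the axis-parallel crossing number.
\end{abstract}

{\bf ACM Classification:} F.2.2.

{\bf AMS Classification:} 68Q17, 68U05.

{\bf Keywords:} Stabbing number, crossing number, matching, spanning tree,
triangulation, interval selection.

\section{Introduction}

\paragraph{Objective Functions.}
When a network on a point set serves as a search structure, the cost of a query
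is often the number of edges that a line runs into. The worst case over all lines
is the \emph{stabbing number} of the network. Counting the connected pieces of the
intersection instead of the edges gives the \emph{crossing number}. Both measures
have an \emph{axis-parallel} version, in which only horizontal and vertical lines
are admitted.

Fekete, L\"ubbecke, and Meijer~\cite{flm} determined the complexity of minimizing
these measures. They gave three reductions from 3SAT, one each for matchings,
triangulations, and spanning trees. Each reduction has its own gadgets for
variables, for literals, and for keeping the other gadgets apart. Lines of
arbitrary direction are handled by a perturbation on exponentially small scales.

\paragraph{Our Contributions.}
We reprove all of these hardness results, with two simplifications.

First, we dispose of the variables before any geometry appears. The literal
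occurrences of a suitable formula can be numbered so that two of them are
contradictory exactly when their numbers are consecutive. A point set then only
has to offer one choice per clause, and a single line can test each contradiction.

Second, for matchings and trees we give each relevant line its own budget, and
then level the budgets to a common bound by putting extra vertices on these
lines. The extra vertices add little to any other line. If the bound is large,
the same point set therefore serves for axis-parallel and for arbitrary lines.
For triangulations we simply delete isolated points from a square grid.

We obtain the following, with hardness in the strong sense throughout.
\begin{itemize}
\item For each fixed $k\ge5$, the existence of a perfect matching of axis-parallel
stabbing number at most $k$ is \NP-complete, so approximation within a factor below
$6/5$ is \NP-hard. Minimizing the general stabbing number is \NP-hard
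(Theorem~\ref{th:mat}, Corollaries~\ref{cor:apx} and~\ref{cor:mat}).
\item For triangulations, minimizing the axis-parallel crossing number is \NP-hard
(Theorem~\ref{th:tricr}). So is minimizing the axis-parallel or the general
stabbing number (Theorem~\ref{th:trist}).
\item For spanning trees, all four measures are \NP-hard to minimize
(Theorems~\ref{th:treest} and~\ref{th:treecr}).
\end{itemize}
Theorem~\ref{th:trist} goes beyond what is proved in~\cite{flm}, and nothing else
here depends on it. Its statement is announced in the introduction of that paper,
but the concluding section leaves it as a question, and Piva et al.~\cite{piva}
list it as open. For matchings and arbitrary lines, \cite{flm} gives weak
\NP-hardness only. The linear programming results of~\cite{flm} are a separate
topic that we do not treat.

\paragraph{Related Work.}
The reductions in~\cite{flm} are the only earlier proofs we know, and we keep
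several of their ideas. These are: blocking a line by filling it with collinear
vertices; using the corners of a rectangle as a switch, with a clause tested by
the count $1+2+2$; triangulating a grid with holes, and the count of triangles
behind Lemma~\ref{le:strip}; and applying the pigeonhole principle to a dense
array of vertices to control the crossing number. All that we need of them is
proved below.

Our starting problem is a special case of job interval selection, whose hardness
is classical; see Nakajima and Hakimi~\cite{nh} and Spieksma~\cite{sp}. We derive
it with the cycle of implications used by Tovey~\cite{to}. Budgets on parallel
lines are a geometric form of the chain constraints that Olver and
Zenklusen~\cite{oz} study for spanning trees of general graphs. Mulzer and
Obenaus~\cite{mo} show that adding points can lower the minimum stabbing number,
so we have to check that our extra vertices open no shortcuts. On the positive
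side, any $n$ points in general position have a spanning tree of stabbing number
$O(\sqrt n)$~\cite{cw}, and Oveis Gharan and Saberi~\cite[Appendix~A]{os} apply thin
trees to approximating the optimum.

\paragraph{This Paper.}
Section~\ref{sec:pre} fixes notation and introduces the selection problem.
Section~\ref{sec:com} contains the reductions, in three subsections that can be
read independently. Section~\ref{sec:con} names some questions that they leave
unanswered.

\section{Preliminaries}\label{sec:pre}

Edges are closed segments, so a line through a vertex meets all edges at that
vertex. The stabbing number of a graph is the largest number of edges that meet one
line. Its crossing number is the largest number of connected components in which
one line meets the union of the edges. For a point set $P$, we write $\SM{}(P)$,
$\ST{}(P)$, and $\SD{}(P)$ for the least stabbing number of a perfect matching, a
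spanning tree, and a triangulation. As in~\cite{flm}, the prefix \textit{Cr}
stands for the crossing number and the subscript $2$ for axis-parallel lines.
A triangulation covers the convex hull and has all of $P$ as its vertex set.
Edges of matchings and trees may cross or overlap. The ones we build from a
solution do not, so forbidding this changes nothing.

Let $m$ be a positive multiple of $4$, and let $Z=\{0,4,8,\dots,3m\}$. The other
integers between $0$ and $3m$ form \emph{blocks} of three consecutive numbers.
An instance of \textsc{Selection} is a partition of $\{0,\dots,3m\}\setminus Z$ into sets
$C_1,\dots,C_m$, each consisting of two or three numbers from different blocks.
A \emph{solution} chooses one number from each set so that no two chosen numbers
are consecutive.

\begin{lemma}\label{le:sel}
\textsc{Selection} is \NP-hard.
\end{lemma}

\begin{proof}
Take a 3SAT formula~\cite{gj} with $s$ clauses, each on three different variables.
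By repeating clauses, we may assume that every variable occurs at least twice.
Replace the occurrences of each variable by new variables $v_1,\dots,v_d$, and force
these to be equal by the clauses
$(\bar v_1\vee v_2),\dots,(\bar v_{d-1}\vee v_d),(\bar v_d\vee v_1)$.
There are now $3s$ variables and $m=4s$ clauses. Each variable occurs in exactly
three clauses, and with both signs.

Number the occurrences of the $i$-th variable $4i-3,4i-2,4i-1$, giving the middle
number to the sign that occurs once. Let $C_j$ consist of the numbers in clause $j$.
Two occurrences are contradictory exactly when their numbers are consecutive, and
the formula is satisfiable exactly when one can choose an occurrence from each
clause without a contradiction.
\end{proof}

From now on, fix an instance of \textsc{Selection}. For matchings and trees we represent the number $c$ by
the interval
\[ I_c=[4c-3,\,4c+3]. \]
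Two such intervals meet only if their numbers are consecutive. The value $4c+2$ lies
in $I_c$ and $I_{c+1}$ only, and $4c$ lies in $I_c$ only. The \emph{position} of a
point on an axis-parallel line is the coordinate that varies along that line.
All point sets below can be written down in polynomial time.

\section{Complexity}\label{sec:com}

\subsection{Perfect Matchings}

\begin{theorem}\label{th:mat}
For every fixed $k\ge5$, it is strongly \NP-complete to decide whether
$\SM2(P)\le k$.
\end{theorem}

\begin{proof}
A given matching is easily checked, so the problem is in \NP. For $c\in C_j$ let
$R_c=I_c\times[4j-3,4j-1]$, and let $Q$ be the set of corners of these rectangles.
Let $L$ consist of the following lines, each with a \emph{budget} $b(\ell)\le5$.
\[
\begin{array}{lll}
\text{barriers:} & x=4z\ \ (z\in Z),\quad y=4j\ \ (0\le j\le m), & b=0;\\
\text{clause lines:} & y=4j-2\ \ (1\le j\le m), & b=2|C_j|-1;\\
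\text{conflict lines:} & x=4c+2\ \ (0\le c<3m), & b=3.
\end{array}
\]
On the $i$-th line $\ell$ of $L$, put a \emph{pad} of $2(k-b(\ell))$ vertices at
the positions $-2ki,-2ki-1,\dots$\,. Thus different pads use disjoint ranges of
negative positions. Let $P$ consist of $Q$ and the pads.

Suppose the instance has a solution. Use the horizontal sides of $R_c$ if $c$ is
chosen, and its vertical sides otherwise. Match each pad in consecutive pairs.
A horizontal line meets rectangles of at most one set $C_j$, and hence at most
$2|C_j|-1$ edges on $Q$. A vertical line meets at most two rectangles, at most one
of them chosen, and hence at most three edges on $Q$. Barriers meet no rectangle.
So a line $\ell\in L$ meets at most $b(\ell)$ edges on $Q$, the $k-b(\ell)$ edges of
its own pad, and nothing else. Any other axis-parallel line either meets no pad
edge, or meets one pad edge and no rectangle. Therefore $\SM2(P)\le k$.

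Conversely, take a matching of axis-parallel stabbing number at most $k$. The $2k$
vertices on a barrier must be matched to each other, and then no further edge can
meet the barrier. Each rectangle lies in an open cell of the barriers that contains
no other vertices, so its corners are matched to each other. Covering the pad of
$\ell$ takes at least $k-b(\ell)$ edges, so at most $b(\ell)$ edges on $Q$ meet $\ell$.

Unless a rectangle is matched by its horizontal sides, both of its edges meet
the clause line. Hence each $C_j$ contains a number $c$ for which $R_c$ is matched
horizontally; choose one. Choosing both $c$ and $c+1$ would put four edges on the
line $x=4c+2$, so we have a solution.
\end{proof}

For $k=5$ the theorem says that it is hard to tell an optimum of at most $5$ from
one of at least $6$.

\begin{cor}\label{cor:apx}
Approximating $\SM2(P)$ within a factor smaller than $6/5$ is \NP-hard.
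\end{cor}

\begin{cor}\label{cor:mat}
Computing $\SM{}(P)$ is strongly \NP-hard.
\end{cor}

\begin{proof}
Use the same construction with $k=|Q|+|L|$. In the matching built from a solution, a
line outside $L$ meets at most one edge of each pad, and so at most $k$ edges in all.
The converse follows from $\SM2(P)\le\SM{}(P)$.
\end{proof}

\subsection{Triangulations}

The construction has two parameters. We use $(p,q)=(1,2)$ for the crossing number
and $(p,q)=(2,3)$ for the stabbing number. Put $K=3pm+2$ and $r=3pm/q$; note that $r$ is an
integer greater than $m$. Extend the list of sets by $C_0=C_{m+1}=\dots=C_r=Z$.
Let $P$ be the grid $\{-1,0,\dots,K-1\}^2$ without the \emph{holes}
\[ (pc,\,qj),\qquad 0\le j\le r,\quad c\in C_j. \]
No hole is on the boundary, and no grid cell has two holes among its corners.

We call the grid lines \emph{rows} and \emph{columns}, and name them by their
coordinates. Two neighboring parallel grid lines bound a \emph{strip}. In a
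triangulation of $P$, a grid line is \emph{bridged} if it contains an edge that
passes through a hole.

Here is one way to triangulate $P$; see Figure~\ref{fig:hole}. Start with the full
grid, and split each cell by a diagonal that does not end in a hole. Each hole now
has four edges. Delete two opposite ones and merge the other two, which bridges
either the row or the column of the hole. We call the result a \emph{standard}
triangulation.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \s in {0,4,8}{
  \draw (\s,0) rectangle (\s+2,2);
  \draw (\s+1,0)--(\s+2,1)--(\s+1,2)--(\s,1)--cycle;
  \foreach \a/\b in {0/0,1/0,2/0,0/1,2/1,0/2,1/2,2/2}{\fill (\s+\a,\b) circle (2pt);}
}
\draw (0,1)--(2,1) (1,0)--(1,2);
\draw[fill=white] (1,1) circle (3pt);
\draw[very thick] (4,1)--(6,1);
\draw[very thick] (9,0)--(9,2);
\end{tikzpicture}
\caption{A hole in the triangulated grid, and the two ways of bridging it.}
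\label{fig:hole}
\end{figure}

\begin{lemma}\label{le:bridge}
\emph{(a)} For every solution there is a standard triangulation that bridges all rows
$qj$, $0\le j\le r$, and all columns $pc$ for which $c\in\{0,\dots,3m\}$ is not chosen.

\emph{(b)} Suppose some triangulation of $P$ bridges all rows $qj$, $1\le j\le m$, and at least one
of the columns $pc$ and $p(c+1)$ for each $0\le c<3m$. Then there is a solution.
\end{lemma}

\begin{proof}
(a) Bridge horizontally the holes of the chosen numbers, the hole $(0,0)$, and the
holes $(3pm,qj)$ with $j>m$. Bridge all other holes vertically. Only the columns $pz$
with $z\in Z$ need a check. Column $3pm$ is bridged at row $0$, and the others at
row $qr$.

(b) For $1\le j\le m$, choose $c\in C_j$ such that a horizontal edge passes through
$(pc,qj)$. This is the only hole in column $pc$, and edges do not cross, so that
column is not bridged. Hence no two chosen numbers are consecutive.
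\end{proof}

\begin{lemma}\label{le:strip}
In any triangulation of $P$, if neither bounding line of a strip is bridged, then the
middle line of the strip crosses at least $2K+1$ edges.
\end{lemma}

\begin{proof}
Say the strip is horizontal. Each row consists of $K$ \emph{steps}, the segments between
neighboring grid points. A triangle \emph{belongs} to a step $e$ if $e$ is one of its
sides, or if it has a corner at an end of $e$ and its interior meets $e$. In the second
case, its other two corners lie strictly on opposite sides of the row. In both cases
the row of $e$ is at the median height of the three corners. Within this row, the
triangle determines $e$. So a triangle belongs to at most one step.

Let $e$ be a step of a bounding row, and let $v$ be an end of $e$ that is not a hole.
If $e$ is an edge, take the triangle next to it on the side of the strip. If not,
then no edge leaves $v$ along $e$, because the row is not bridged; take the triangle
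that $e$ enters at $v$. Either way, we get a triangle that belongs to $e$ and enters
the strip. It extends across the strip, which has no vertices in its interior.
The $2K$ steps of the two rows give $2K$ different triangles on the middle line,
and hence at least $2K+1$ edges.
\end{proof}

\begin{theorem}\label{th:tricr}
Computing $\CD2(P)$ is strongly \NP-hard.
\end{theorem}

\begin{proof}
Let $(p,q)=(1,2)$. We claim that $\CD2(P)\le2K$ if and only if there is a solution.

Given a solution, take the triangulation of Lemma~\ref{le:bridge}(a). In the full
triangulated grid, $2K+1$ edges cross each strip. Every strip has a bridged bounding
line, so one of these edges has been deleted. A grid line has at most $K+1$
components of intersection, as each of them contains a grid point.

Conversely, if the axis-parallel crossing number is at most $2K$, then every strip has a
bridged bounding line by Lemma~\ref{le:strip}. Odd rows have no holes, so
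Lemma~\ref{le:bridge}(b) applies.
\end{proof}

\begin{theorem}\label{th:trist}
Computing $\SD2(P)$ and computing $\SD{}(P)$ are strongly \NP-hard.
\end{theorem}

\begin{proof}
Let $(p,q)=(2,3)$. We claim that $\SD2(P)\le5K+1$ if and only if there is a solution.

Given a solution, take the triangulation of Lemma~\ref{le:bridge}(a). In the full
triangulated grid, an interior grid line meets $K+2(2K+1)=5K+2$ edges, and all other
axis-parallel lines meet fewer. Every interior grid line contains a hole or has a
bridged neighbor, so it loses an edge.

Conversely, take any triangulation and an interior grid line $\ell$ without holes, say
a row. Suppose that neither neighbor of $\ell$ is bridged. Two triangles belong to each
step of $\ell$: one on each side if the step is an edge, and one at each end if it is
not. All three sides of these $2K$ triangles meet $\ell$. By the proof of
Lemma~\ref{le:strip}, the steps of the two neighboring rows supply $2K$ further triangles
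that reach $\ell$, each with two sides meeting $\ell$. Among the $E$ edges that meet
$\ell$, four lie on the boundary and are sides of only one triangle. Thus
$2E-4\ge3\cdot2K+2\cdot2K$, that is, $E\ge5K+2$. If the axis-parallel stabbing number is at
most $5K+1$, then each interior row $3j+1$ and each interior column $2c+1$ therefore has a
bridged neighbor. The rows $3j+2$ have no holes, so Lemma~\ref{le:bridge}(b) applies.

For arbitrary lines, move row $y$ to height $My+y^2$, where $M=5K^3$. The arguments
above depend only on the order of the rows, so they remain valid. Now no slanted line
contains three grid points. Indeed, if they had columns $x_i$ and rows $y_i$, comparing
slopes would give
\[ \alpha\,(M+y_1+y_2)=\beta\,(M+y_1+y_3) \]
with the nonzero integers $\alpha=(y_2-y_1)(x_3-x_1)$ and $\beta=(y_3-y_1)(x_2-x_1)$.
Then $|\alpha-\beta|M\le4K^3$, which forces $\alpha=\beta$ and $y_2=y_3$, a contradiction.
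So even in the full triangulated grid, a slanted line meets at most $16$ edges at
their endpoints, and besides these at most $2K+2$ axis-parallel edges and $2K-1$ diagonals.
As $K\ge26$, the total is below $5K+1$.
\end{proof}

\subsection{Spanning Trees}

Again we begin with a point set $Q$ and a set $L$ of lines with budgets. The points lie in
$3m$ columns, at $x=1,3,\dots,6m-1$; see Figure~\ref{fig:tree}. The set $C_j$ gets the
\emph{single point} $(6j-5,1)$, a column $A_j$ at $x=6j-3$, and a column $B_j$ at $x=6j-1$.
The heights in $A_j$ and $B_j$ are the four or six endpoints of the disjoint intervals $I_c$,
$c\in C_j$. From bottom to top, we assign them according to the pattern
\[ A_j,B_j,\qquad B_j,A_j,\qquad A_j,B_j. \]
The column changes exactly when we pass through an interval. Hence \emph{the
$y$-range of every edge between $A_j$ and $B_j$ contains some $I_c$ with $c\in C_j$}.

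\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \y in {0.6,1.6,2.6}{\fill[gray!20] (-.3,\y) rectangle (4.8,\y+.5);}
\foreach \x in {.75,2.25,3.75}{\draw[dotted] (\x,-.2)--(\x,3.4);}
\draw[thick] (0,0)--(1.5,.6)--(1.5,2.6);
\draw[thick] (4.5,0)--(3,1.1)--(3,3.1);
\draw[dashed] (1.5,.6)--(3,1.1) (3,1.6)--(1.5,2.1) (1.5,2.6)--(3,3.1);
\foreach \a/\b in {0/0,4.5/0,1.5/.6,1.5/2.1,1.5/2.6,3/1.1,3/1.6,3/3.1}{\fill (\a,\b) circle (2pt);}
\node at (1.5,-.1) {$A_j$};
\node at (3,-.1) {$B_j$};
\end{tikzpicture}
\caption{The columns of $C_j$, followed by the next single point. The intervals are shaded,
the forest $F$ is solid, and the dotted lines have budget $1$. A solution uses one dashed edge.}
\label{fig:tree}
\end{figure}

Let $F$ be the forest that joins each column by a vertical path, and each single point to
the lowest point of each neighboring column. The set $L$ consists of the vertical lines
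$x=2,4,\dots,6m-2$ and the horizontal lines $y=4c+2$, $0\le c<3m$. None of them contains a
point of $Q$. A vertical line has budget $b(\ell)=1$. The budget of a horizontal line is one
more than the number of edges of $F$ that it meets. A spanning tree of $Q$ is
\emph{admissible} if each $\ell\in L$ meets at most $b(\ell)$ of its edges.

\begin{lemma}\label{le:adm}
$Q$ has an admissible spanning tree if and only if there is a solution.
\end{lemma}

\begin{proof}
Given a solution, add to $F$ the edge between the two points of each chosen interval.
This gives a spanning tree with one edge across each vertical line of $L$. The chosen
intervals are disjoint, so each horizontal line meets at most one added edge.

Conversely, let $T$ be admissible. At least $3m-1$ edges of $T$ join different columns, and
the vertical budgets add up to $3m-1$. So there is exactly one edge between any two
neighboring columns, and none between other columns. A path that leaves a column cannot
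return to it, so each column induces a subtree. This subtree meets every horizontal line
that the corresponding path of $F$ meets. The same holds for an edge at a single point and
its counterpart in $F$. Hence each horizontal line of $L$ meets at most one of the remaining $m$
edges, which join $A_j$ to $B_j$. For each $j$, choose $c\in C_j$ such that $I_c$ lies in the
$y$-range of this edge. The line $y=4c+2$ shows that $c$ and $c+1$ are not both chosen.
\end{proof}

Now we level the budgets. Let $L'$ consist of $L$, the $y$-axis with budget $0$, and the
$x$-axis with budget $1$. The two axes will isolate $Q$ from the new vertices. Put
\[ k=12m+|Q|+3|L'|. \]
On each $\ell\in L'$, put a \emph{pad} of $t(\ell)=k-b(\ell)\ge3$ vertices at the positions
$-1,-2,\dots,-t(\ell)$. The segment spanned by a pad is its \emph{spine}. Let $P$ consist of
$Q$, the pads, and the four points
\[ (-2,12m),\qquad(-2,-2),\qquad(1,-2),\qquad(12m,-2). \]
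The L-shaped path through these four points is the \emph{frame}. It passes through the second
vertex of every pad. An admissible tree extends to a spanning tree $T^*$ of $P$: add the frame
and the spines, subdivided at the vertices on them, and the edge from $(1,-2)$ to $(1,1)\in Q$.
In $T^*$, exactly $|Q|$ edges have an endpoint in $Q$, and each $\ell\in L'$ meets at most
$b(\ell)$ of them.

\begin{theorem}\label{th:treest}
Computing $\ST2(P)$ and computing $\ST{}(P)$ are strongly \NP-hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:adm}, it suffices to show that an admissible tree gives $\ST{}(P)\le k+1$,
and that $\ST2(P)\le k+1$ gives an admissible tree.

In $T^*$, a line $\ell\in L'$ meets at most $b(\ell)$ edges with an endpoint in $Q$, the
$t(\ell)-1$ edges of its spine, and two frame edges. This makes at most $k+1$. Any other line
meets at most two edges of each spine. As the frame has $|L'|+3$ edges, such a line meets at
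most $|Q|+3|L'|+3\le k$ edges.

For the converse, observe that if a tree has $t$ vertices on a line and has vertices on both
sides of it, then at least $t+1$ edges meet the line. Indeed, deleting these edges leaves $t$
isolated vertices and at least one component on each side. If exactly $t+1$ edges meet the line,
then each open side induces a subtree.

Take a spanning tree of $P$ of axis-parallel stabbing number at most $k+1$. The $y$-axis carries
$k$ vertices, so its sides induce a left and a right subtree. For each horizontal $\ell\in L'$,
the left subtree contains the pad of $\ell$ and vertices on both sides of $\ell$. So $\ell$ meets
at least $t(\ell)+1$ edges of the left subtree, and at most $b(\ell)$ edges of the right one.
In particular, only one edge of the right subtree meets the $x$-axis. Deleting it leaves a tree on
$Q$ and a lower tree. For each vertical $\ell\in L$, the lower tree contains the pad of $\ell$ and
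vertices on both sides, which again leaves at most $b(\ell)$ edges for the tree on $Q$. So this tree
is admissible.
\end{proof}

For the crossing number a spine counts only once, so we turn each pad into a comb. Let
$\eps=1/(3k)$. From every pad vertex draw a \emph{tooth}, a segment of length $\eps$ that is
perpendicular to the spine and points right or up. Divide each tooth into $3k^2$ equal
\emph{pieces}, and let $P'$ consist of $P$ and the endpoints of all pieces. Scaling by $9k^3$ would
make all coordinates integers of polynomial size.

\begin{theorem}\label{th:treecr}
Computing $\CT2(P)$ and computing $\CT{}(P)$ are strongly \NP-hard.
\end{theorem}

\begin{proof}
We show that an admissible tree gives $\CT{}(P')\le k$, and that $\CT2(P')\le k$ gives an
admissible tree.

Adding the teeth to $T^*$ gives a spanning tree of $P'$; the second tooth of each comb only
subdivides the frame. Let $g$ be a line. If $g$ meets at most one tooth of each comb, then its
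intersection with the tree has at most $|Q|+2+2|L'|\le k$ components, because each spine and each of
the two sides of the frame is a straight segment.

Otherwise $g$ meets two teeth of some $\ell\in L'$, say a vertical one. The tree has height at most
$2k$, and over this height $g$ stays within distance $(2k+1)\eps<1$ of $\ell$. So $g$ meets at most
$b(\ell)$ edges with an endpoint in $Q$, and apart from these only the comb of $\ell$ and the horizontal
side of the frame. The teeth and the frame contribute at most one point at each of $t(\ell)$ heights.
If $g=\ell$, the spine merges these points. If $g$ crosses the spine at some further point, then it
misses the first or the last tooth, since all teeth point to the same side. Thus there are at most
$b(\ell)+t(\ell)=k$ components.

Conversely, take a spanning tree of $P'$ of axis-parallel crossing number at most $k$. Subdivide its
edges at all points of $P'$ and discard duplicates. This gives a connected graph $G$ with the same
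union, in which two edges share at most one point. Hence all but finitely many axis-parallel lines
meet at most $k$ edges of $G$; call these lines \emph{ordinary}.

At most $2k+1$ pieces of any tooth are missing from $G$. To see this, note that the missing pieces cut
the vertices of the tooth into runs. As $G$ is connected, each run other than the first and the last
is incident to an edge that is not parallel to the tooth. Two ordinary lines close to the tooth, one on
either side, meet all these edges, so there are at most $2k$ of them.

A whole comb therefore lacks at most $k(2k+1)<3k^2$ pieces, so for some $i$, the $i$-th pieces of all
its teeth are edges of $G$. Shift each $\ell\in L'$ to an ordinary line through the interiors of these
$t(\ell)$ pieces. The shifted line meets at most $b(\ell)$ other edges, and it splits $Q$ in the same way
as $\ell$. Every point of $P'\setminus Q$ has a negative coordinate, so an edge that leaves $Q$ crosses one
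of the shifted axes. Their budgets are $0$ and $1$, so there is only one such edge. Hence $G$ induces a
connected graph on $Q$, and any spanning tree of this graph is admissible.
\end{proof}

\section{Notes and Conclusion}\label{sec:con}

In all three reductions a clause makes one choice, and a line detects two choices with consecutive
numbers. The choice is a horizontally matched rectangle, a horizontally bridged hole, or an edge
between two columns.

Like those of~\cite{flm}, our point sets contain many collinear vertices, so they say nothing about
points in general position. Our proofs also do not cover the crossing number of triangulations for
arbitrary lines, another question raised in that paper. Finally, our bound $k$ for spanning trees grows
with the instance. A reduction with a constant bound would give an analogue of
Corollary~\ref{cor:apx} for trees.

\end{document}
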